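# A short proof of Borel summability for hyperbolic resonant tori

Claude

*Autonomous unpublished manuscript*

**Abstract.** *Costin, Gallavotti, Gentile and Giuliani proved that hyperbolic resonant tori with two frequencies of Diophantine exponent $\tau=1$ are Borel summable in the square root $\eta$ of the perturbation strength. We give an elementary, self-contained proof, which includes the existence of the tori. The torus is written as a series of rational functions of $1/\eta$. The $n$-th term has its poles on an imaginary segment of length $O(n)$ and is exponentially small away from it. Borel summability then follows from Cauchy's formula.*

## 1. Introduction

In an analytic, nearly integrable Hamiltonian system, a Diophantine torus of maximal dimension is parametrized by a convergent power series in the size of the perturbation, the Lindstedt series. Resonant tori behave differently. They break up, leaving tori of lower dimension near suitable critical points of the averaged perturbation. The Lindstedt series of these tori exist to all orders but are expected to diverge [JLZ], [GG1]. So it is not evident that the series determines the torus.

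It was shown in [CGGG] that it does, by Borel summation, for hyperbolic tori with two frequencies of constant type. That proof, the only one we know, takes the existence of the torus and the control of the small divisors from the resummed tree expansion of [GG2]. It then bounds the Borel transforms of the dressed propagators scale by scale.

Here we obtain existence and summability together from one estimate, proved by induction. We use no trees, multiscale decomposition or convolution estimates, and we quote no KAM theorem. We first describe the model and recall the notion of Borel summability, and then state the result.

**1.1.** *The model.* Let $d=2+s$, $\varphi=(\alpha,\beta)\in\mathbb T^2\times\mathbb T^s$, $I\in\mathbb R^d$, and
$$
H=\tfrac12|I|^2+\eta^2f(\alpha,\beta),\qquad f(\alpha,\beta)=\sum_{\nu\in\mathbb Z^2}e^{i\nu\cdot\alpha}f_\nu(\beta),\tag{1.1}
$$
with $f$ real analytic. Put $|\nu|=|\nu_1|+|\nu_2|$. Throughout, $\omega\in\mathbb R^2$ and $\beta_0\in\mathbb T^s$ satisfy
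$$
|\omega\cdot\nu|\ge C_0|\nu|^{-1}\quad(\nu\ne0),\qquad \nabla f_0(\beta_0)=0,\qquad M:=-\nabla^2f_0(\beta_0)>0,\tag{1.2}
$$
with $C_0>0$. We look for $h=(a,b)$ such that $\varphi(t)=(\psi+\omega t,\beta_0)+h(\psi+\omega t,\eta)$ solves the equations of motion for every $\psi\in\mathbb T^2$. Writing $\langle\cdot\rangle$ for the mean over $\psi$, we thus require
$$
(\omega\cdot\partial_\psi)^2h+\eta^2\nabla f(\psi+a,\beta_0+b)=0,\qquad\langle a\rangle=0.\tag{1.3}
$$

**Proposition 1.** [GG1], [GG2] *There are $\eta_0,C_*>0$ and a function $h(\psi,\eta)$, vanishing as $\eta\to0$, such that:*

*(i) $h$ is real and solves (1.3) for $0\le\eta\le\eta_0$;*

*(ii) $h$ is holomorphic in $\eta$ in the disk $\mathcal D=\{\operatorname{Re}\eta^{-1}>\eta_0^{-1}\}$;*

*(iii) $h$ is $C^\infty$ at $\eta=0$ along every path in $\mathcal D$, and $|\partial_\eta^kh(\psi,0)|/k!\le C_*^{k+1}k!$ for all $k$.*

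**Remarks.**
(1) We do not use Proposition 1. It is proved again below.

(2) The condition $\langle a\rangle=0$ fixes the origin of $\psi$. It is built into the tree rules of [CGGG]. No uniqueness can hold without it, because $h(\psi+c,\eta)+(c,0)$ solves the same differential equation for any $c=c(\eta)$.

(3) We regard $h$ as a function of $\eta$ with values in the continuous functions of $\psi$. Limits and expansions in $\eta$ are therefore uniform in $\psi$.

**1.2.** *Borel transforms.* We use the definition of [CGGG].

**Definition 1.** *Let $F$ be holomorphic in a disk of the form $\mathcal D$, with asymptotic series $\sum_{k\ge1}F_k\eta^k$ at the origin. Then $F$ is* Borel summable *if the following hold. The series*
$$
F_B(p)=\sum_{k\ge1}F_k\frac{p^{k-1}}{(k-1)!}
$$
*converges near $0$ and continues holomorphically to a neighborhood of $[0,\infty)$. Its growth on $[0,\infty)$ is at most exponential. For small $\eta>0$ one has $F(\eta)=\int_0^\infty e^{-p/\eta}F_B(p)\,dp$.*

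**1.3.** *Main results.* The following is Proposition 2 of [CGGG], with an additional bound.

**Proposition 2.** *Under (1.2) there is a unique Borel summable function $h$ with properties (i)–(iii). It is analytic in $\psi$. Its Borel transform is holomorphic and bounded by $Ce^{R|p|}$, for some $C,R>0$, in a strip around the real axis.*

The idea is to count the harmonic $\nu$ of $f$ as a term of order $|\nu|$, and to expand in this order instead of in powers of $\eta$. Only harmonics with $|\nu|\le n$ occur at order $n$. The $n$-th term is therefore a rational function of $z=1/\eta$, with poles on an imaginary segment of length $O(n)$ (Section 2).

The terms of order between $n/2$ and $n$ solve a *linear* equation, whose inversion costs only a power of $n$. This gives exponential decay at a fixed distance from the segment (Section 3). A contour integral around the segment finishes the proof (Section 4). Appendix A1, which is not needed for Proposition 2, identifies $h$ with the functions constructed in [GG1] and [GG2].

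Several ingredients are borrowed.

- Ordering a perturbation by Fourier degree goes back to Poincaré and Arnold; see [GL].
- The substitution $v=W\xi$ in Lemma 3 comes from KAM theory in configuration space [SZ], [LM].
- Doubling the order of a power series by a linear equation is Newton's method. It is used in [BL1], in powers of the perturbation strength, to obtain Gevrey bounds. See [BL2] for such bounds on lower-dimensional tori, and [GBD] for Borel summability in a dissipative problem.
- Our series resembles the elementary example $\sum_k2^{-k}\eta/(1+k\eta)$ given in [CGGG, §1.2].

## 2. Lindstedt series ordered by Fourier degree

Set $z=1/\eta$, and let a dot denote the operator $z\,\omega\cdot\partial_\psi$. Superscripts $\alpha$ and $\beta$ denote the first two and the last $s$ components of a vector. Transposes and scalar products involve no complex conjugation. We introduce a parameter $\lambda$, eventually set to $1$, and define
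$$
V(h)=\sum_\nu\lambda^{|\nu|}e^{i\nu\cdot(\psi+a)}f_\nu(\beta_0+b)=\sum_{\nu}\sum_{j\in\mathbb N^d}c_{j\nu}\,\lambda^{|\nu|}e^{i\nu\cdot\psi}h^j .
$$
The $c_{j\nu}$ are the Taylor–Fourier coefficients of the analytic function $f(\psi+a,\beta_0+b)$. Hence, for some $\rho,\sigma>0$,
$$
|c_{j\nu}|\le C\rho^{-|j|}e^{-4\sigma|\nu|}.\tag{2.1}
$$
Write $V'$ and $V''$ for the gradient and Hessian in $h$, and put $M_0=\operatorname{diag}(0,M)$. By (1.2),
$$
\langle V'(0)\rangle=0,\qquad V'(0)=O(\lambda),\qquad V''(0)=-M_0+O(\lambda).\tag{2.2}
$$

Let $\mathcal A$ be the algebra of formal series $u=\sum_{k\ge0}\lambda^ku_k(\psi)$ in which $u_k$ is a trigonometric polynomial with harmonics $|\nu|\le k$. If $u\in\mathcal A^d$ and $u_0=0$, then $V(u)$, $V'(u)$ and $V''(u)$ have entries in $\mathcal A$. Define
$$
E(u)=\ddot u+V'(u),\qquad Lv=\ddot v+V''(u)v .
$$
At $\lambda=1$, the equation $E(h)=0$ is the differential equation in (1.3).

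Let $W$ be the $d\times2$ matrix with columns $W_i=\mathbf e_i+\partial_iu$, where $\mathbf e_i$ is the $i$-th unit vector and $\partial_i=\partial/\partial\psi_i$. Since $V$ depends on $\psi$ and $a$ only through $\psi+a$,
$$
LW=\partial_\psi E(u),\qquad\langle W^TE(u)\rangle=0.\tag{2.3}
$$
The first identity is the chain rule. The second holds because $W_i\cdot V'(u)=\partial_i[V(u)]$ and $\langle W_i\cdot\ddot u\rangle=-\frac12\langle\partial_i(\dot u\cdot\dot u)\rangle=0$.

Let $\kappa C_0$ be the square root of the largest eigenvalue of $M$, and let $\Sigma_n$ be the segment $[-i\kappa n,i\kappa n]$. By (1.2), if $\mu^2$ is an eigenvalue of $M$, then
$$
\pm\frac{i\mu}{\omega\cdot\nu}\in\Sigma_n\qquad\text{for }0<|\nu|\le n.\tag{2.4}
$$

**Lemma 1.** *There are trigonometric polynomials $h_n(\psi,z)$, $n\ge1$, with harmonics $|\nu|\le n$ and $\langle h_n^\alpha\rangle=0$, such that*
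$$
E\Big(\sum_{k=1}^n\lambda^kh_k\Big)=O(\lambda^{n+1})\qquad(z\notin\Sigma_n).\tag{2.5}
$$
*The Fourier coefficients of $h_n$ are rational in $z$, have no poles outside $\Sigma_n$, and are $O(z^{-2})$ at infinity. For real $\psi$ and $z$, $h_n$ is real.*

*Proof.* For $n=0$, (2.5) follows from (2.2). Suppose that $u=\sum_{k<n}\lambda^kh_k$ has been found, so that $E(u)=\lambda^nG+O(\lambda^{n+1})$. Here $G$ is the coefficient of $\lambda^n$ in $V'(u)$, and its Fourier coefficients are polynomials in those of $h_1,\dots,h_{n-1}$. By (2.2), condition (2.5) reads, in Fourier coefficients,
$$
\big(z^2(\omega\cdot\nu)^2+M_0\big)[h_n]_\nu=[G]_\nu,\qquad|\nu|\le n .
$$
For $\nu\ne0$, the inverse of this matrix is rational, has no poles outside $\Sigma_n$ by (2.4), and is $O(z^{-2})$.

For $\nu=0$, the coefficient of $\lambda^n$ in the second identity of (2.3) gives $\langle G^\alpha\rangle=0$. We can therefore take $\langle h_n\rangle=(0,M^{-1}\langle G^\beta\rangle)$. This is $O(z^{-2})$, because $u=O(z^{-2})$ and $\langle V'(0)\rangle=0$. The recursion preserves reality. ∎

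## 3. Bounds on the coefficients

In this section $C,C_1,C_2$ denote constants depending only on $f,\omega,\beta_0,\rho,\sigma$. Fix $n\ge1$, $R\ge1$ and $1\le r\le e^{3\sigma}$. We take $z$ on the closed curve
$$
\Gamma_n=\{z:\operatorname{dist}(z,\Sigma_n)=R\},\qquad\text{on which}\quad 1\le|z|/R\le Cn .
$$

For a trigonometric polynomial $u_k$, scalar or matrix valued, let $|u_k|$ be the sum of the moduli of the Fourier coefficients of all its entries. Let $\mathcal A_n$ be $\mathcal A$ with the powers of $\lambda$ above $n$ discarded. It carries the submultiplicative norm
$$
\|u\|=\sum_{k\le n}r^k|u_k| .
$$
We need three consequences of (1.2) and (2.1). First, only harmonics $|\nu|\le n$ occur in $\mathcal A_n$, so
$$
\|u-\langle u\rangle\|\le Cn|z|^{-1}\|\dot u\|.\tag{3.1}
$$
Second, if $u_0=0$ and $\|u\|\le\rho/2$, summing the Taylor series gives
$$
\|V'(u)\|+\|V''(u)\|\le C,\qquad\|V'(u)-V'(0)\|+\|V''(u)-V''(0)\|\le C\|u\|.\tag{3.2}
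$$
Third, the $\beta\beta$ block of the Hessian satisfies
$$
V''_{\beta\beta}(0)=-M+\dot P,\qquad P=\sum_{0<|\nu|\le n}\frac{\lambda^{|\nu|}e^{i\nu\cdot\psi}}{iz\,\omega\cdot\nu}\nabla^2f_\nu(\beta_0),\qquad\|P\|\le\frac C{|z|}.\tag{3.3}
$$

**Lemma 2.** *If $y,q_1,q_2\in\mathcal A_n^s$ and $\ddot y-My=q_1+\dot q_2$, then*
$$
\|y\|+\|\dot y\|\le C\frac{|z|}R\big(\|q_1\|+\|q_2\|\big).
$$

*Proof.* Diagonalize $M$ and work with one Fourier coefficient at a time. Let $\mu^2$ be an eigenvalue, with $\mu>0$, and let $X=z\,\omega\cdot\nu$ with $|\nu|\le n$. It suffices to prove
$$
|X^2+\mu^2|\ge\frac R{2|z|}\max(|X|,\mu)^2 .
$$
By (2.4), $|X\pm i\mu|\ge R|\omega\cdot\nu|=R|X|/|z|$, and this is trivially true for $\nu=0$. It follows that
$$
\mu\le|X|+|X\pm i\mu|\le\frac{2|z|}R|X\pm i\mu| .
$$
So both factors $X\pm i\mu$ have modulus at least $\frac R{2|z|}\max(|X|,\mu)$. One of them has modulus at least $\max(|X|,\mu)$, since their sum is $2X$ and their difference is $2i\mu$. ∎

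Let $\mathcal I\subset\mathcal A_n$ be the ideal of elements containing only powers $\lambda^k$ with $k>n/2$. *The product of two elements of $\mathcal I$ is zero.* For the rest of this section, $L$ and $W$ refer to
$$
u=\sum_{k\le n/2}\lambda^kh_k .
$$
By Lemma 1, $E(u)\in\mathcal I^d$.

**Lemma 3.** *There is $R_0$, independent of $n$, $r$ and $z$, with the following property. Suppose that $R\ge R_0$ and*
$$
\sum_{k\le n/2}k^2r^k|h_k|\le|z|^{-3/2}.\tag{3.4}
$$
*Then every $v\in\mathcal I^d$ with $\langle v^\alpha\rangle=0$ satisfies $\|v\|\le Cn^2\|Lv\|$.*

*Proof.* Put $\theta=|z|^{-1/2}$, which is small when $R_0$ is large. By (3.4),
$$
\|u\|+\|\partial_\psi u\|\le C\theta^3,\qquad\|\dot W\|\le C\theta .
$$

By (2.3), $LW$ has entries in $\mathcal I$. We claim that the same is true of $J=W^T\dot W-\dot W^TW$. Since $V''$ is symmetric, $\dot J=W^TLW-(LW)^TW$, which has entries in $\mathcal I$. Integration by parts gives
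$$
\langle J_{ij}\rangle=\langle(\partial_iW_j-\partial_jW_i)\cdot\dot u\rangle=0 .
$$
Thus the coefficients of $J$ of order at most $n/2$ are constant and have zero mean, which proves the claim. Consequently *$LW$ and $J$ vanish when multiplied by elements of $\mathcal I$.*

Let $N$ be the $d\times s$ matrix with $Ny=(0,y)$. The square matrix $(W,N)$ is the identity plus $O(\lambda)$, so it is invertible in $\mathcal A_n$. We can therefore write
$$
v=W\xi+Ny,\qquad\xi\in\mathcal I^2,\quad y\in\mathcal I^s,
$$
where the exponents count components. Put $g=Lv$, $U=N^TW=\partial_\psi u^\beta$ and $Y=\|y\|+\|\dot y\|$.

*Tangential part.* Since $(LW)^Tv=0$ and $J\xi=0$,
$$
W^Tg=\big(W^T\dot v-\dot W^Tv\big)^{\textstyle\cdot}=\big(W^TW\dot\xi+U^T\dot y-\dot U^Ty\big)^{\textstyle\cdot}.
$$
The last bracket equals $\dot\xi+w$, with $\|w\|\le C\theta(\|\dot\xi\|+Y)$. As $\langle\dot\xi\rangle=0$, (3.1) gives $\|\dot\xi\|\le Cn\theta^2\|g\|+\|w\|$. For small $\theta$ we get
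$$
\|\dot\xi\|\le Cn\theta^2\|g\|+C\theta Y.\tag{3.5}
$$

*Normal part.* Since $(LW)\xi=0$, the $\beta$ components of $Lv=g$ read
$$
\ddot y+V''_{\beta\beta}(u)y+U\ddot\xi+2\dot U\dot\xi=g^\beta .
$$
By (3.2) and (3.3), $V''_{\beta\beta}(u)=-M+\dot P+S$, with $\|P\|+\|S\|\le C\theta^2$. Therefore
$$
\ddot y-My=\big(g^\beta-\dot U\dot\xi+P\dot y-Sy\big)-\big(U\dot\xi+Py\big)^{\textstyle\cdot}.
$$
We apply Lemma 2, then (3.5) and $|z|/R\le Cn$:
$$
Y\le C\frac{|z|}R\big(\|g\|+\theta\|\dot\xi\|+\theta^2Y\big)\le Cn\|g\|+\frac CR\,Y .
$$
For $R_0$ large, this and (3.5) give $Y+\|\dot\xi\|\le Cn\|g\|$.

Finally, $v^\alpha=\xi+(\partial_\psi u^\alpha)\xi$ has zero mean, so $\|\langle\xi\rangle\|\le C\theta^3\|\xi\|$. Then (3.1) gives $\|\xi\|\le Cn\|\dot\xi\|$. Hence $\|v\|\le C(\|\xi\|+Y)\le Cn^2\|g\|$. ∎

We now prove the main estimate. Its factor $e^{-\sigma\sqrt n}$ leaves room to absorb the power of $n$ lost in Lemma 3.

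**Lemma 4.** *There are $A,R\ge1$ such that, for all $n\ge1$,*
$$
|h_n|\le A|z|^{-2}e^{-\sigma(n+\sqrt n)}\qquad\text{whenever }\operatorname{dist}(z,\Sigma_n)\ge R.\tag{3.6}
$$

*Proof.* We give the inductive step first and choose the constants afterwards. Assume (3.6) for all indices below $n$. The function $z^2h_n$ is holomorphic outside $\Sigma_n$, including at infinity. By the maximum principle it suffices to treat $z\in\Gamma_n$. There the inductive hypothesis applies, because the segments $\Sigma_k$ increase with $k$.

Choose
$$
r=\exp\Big(\sigma+\frac{4\sigma}{3\sqrt n}\Big).
$$
For $k\le n/2$ we have $\frac{4k}{3\sqrt n}\le\frac{19}{20}\sqrt k$, and so
$$
\sum_{k\le n/2}k^2r^k|h_k|\le A|z|^{-2}\sum_{k\ge1}k^2e^{-\sigma\sqrt k/20}=:C_1A|z|^{-2}.\tag{3.7}
$$
Thus Lemma 3 applies if $R\ge\max(R_0,C_1^2A^2)$.

Let $v=\sum_{n/2<k\le n}\lambda^kh_k\in\mathcal I^d$. Terms quadratic in $v$ vanish in $\mathcal A_n$, so
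$$
0=E(u+v)=E(u)+Lv .
$$
Hence $g=Lv$ is the part of $-V'(u)$ of order greater than $n/2$. By (2.2), (3.2) and (3.7),
$$
\|g\|\le C,\qquad\|\langle g\rangle\|\le C\|u\|\le CA|z|^{-2}.
$$
To gain the factor $|z|^{-2}$, we subtract from $v$ the solution $v_*\in\mathcal I^d$ of $\ddot v_*=g-\langle g\rangle$ with zero mean. Applying (3.1) twice gives $\|v_*\|\le Cn^2|z|^{-2}$. Moreover
$$
L(v-v_*)=\langle g\rangle-V''(u)v_* ,
$$
and the right side has norm at most $Cn^2A|z|^{-2}$. Lemma 3 now yields $r^n|h_n|\le\|v\|\le C_2n^4A|z|^{-2}$, that is,
$$
|h_n|\le C_2n^4e^{-\sigma\sqrt n/3}\cdot A|z|^{-2}e^{-\sigma(n+\sqrt n)} .
$$

The constant $C_2$ does not depend on $n$, $A$ or $R$. Fix $n_0$ such that $C_2n^4e^{-\sigma\sqrt n/3}\le1$ for $n>n_0$. By Lemma 1, we can next fix $A\ge1$ such that the inequality in (3.6) holds for $n\le n_0$ and $|z|\ge\kappa n_0+1$. Finally take $R\ge\max(R_0,C_1^2A^2,\kappa n_0+1)$. Then (3.6) holds for $n\le n_0$, and the inductive step proves it for all larger $n$. ∎

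## 4. Borel summability

We now prove Proposition 2. Constants may from here on depend on $A$ and $R$. Increase $R$ if necessary so that $AR^{-2}\sum_ne^{-\sigma\sqrt n}\le\rho/2$, and set
$$
\eta_0=\frac1{2R},\qquad h(\psi,\eta)=\sum_{n\ge1}h_n(\psi,1/\eta).
$$

**4.1.** *Properties (i) and (ii).* By (3.6), the series $\sum\lambda^nh_n$ converges uniformly for
$$
\operatorname{Re}z>R,\qquad|\lambda|<e^{\sigma/2},\qquad|\operatorname{Im}\psi_i|<\sigma/2 .
$$
Its sum is holomorphic, is $O(z^{-2})$, and is bounded by $\rho/2$. The result of substituting it in $E$ is holomorphic in $\lambda$, and all its Taylor coefficients vanish by (2.5). Setting $\lambda=1$ gives (1.3). Reality and the condition $\langle a\rangle=0$ come from Lemma 1.

**4.2.** *Property (iii).* As a function of $\eta$, $h_n$ is holomorphic and bounded by $Ce^{-\sigma n}$ on the open set
$$
\Omega_n=\{\eta\ne0:\operatorname{dist}(1/\eta,\Sigma_n)>R\}\cup\{0\}.
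$$
Let $1/z\in\mathcal D$ and $1/z'\notin\Omega_n$. Then $|z-z'|\ge R$ and $|z'|\le R+\kappa n$. Using $|z|\le|z-z'|+|z'|$, we find
$$
\Big|\frac1z-\frac1{z'}\Big|\ge\frac1{|z'|\,(1+|z'|/R)}\ge\frac1{Cn^2}.
$$
Cauchy's estimate thus bounds $\partial_\eta^kh_n$ on $\overline{\mathcal D}$ by $Ck!\,(Cn^2)^ke^{-\sigma n}$, which is summable in $n$. So all $\eta$-derivatives of $h$ extend continuously to $\overline{\mathcal D}$ and can be computed term by term. By Taylor's formula, the Taylor series of $h$ at $0$ is its asymptotic series.

The set $\Omega_n$ also contains the disk $|\eta|<(R+\kappa n)^{-1}$. Since $n^k\le(2/\sigma)^kk!\,e^{\sigma n/2}$, we obtain
$$
\frac{|\partial_\eta^kh(\psi,0)|}{k!}\le C\sum_{n\ge1}(R+\kappa n)^ke^{-\sigma n}\le C_*^{k+1}k! .
$$

**4.3.** *The Borel transform.* Orient $\Gamma_n$ counterclockwise and define the entire function
$$
\hat h_n(p)=\frac1{2\pi i}\oint_{\Gamma_n}e^{pz}h_n(\psi,z)\,dz .
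$$
Deforming $\Gamma_n$ to a large circle and expanding $h_n$ in powers of $1/z$ shows that $\hat h_n$ is the Borel transform of $h_n$. The curve $\Gamma_n$ has length $O(n)$, and on it $|e^{pz}|\le e^{R|p|+\kappa n|\operatorname{Im}p|}$. Hence, by (3.6),
$$
|\hat h_n(p)|\le Cn\,e^{R|p|}\,e^{-n(\sigma-\kappa|\operatorname{Im}p|)}.\tag{4.1}
$$
Therefore $\sum_n\hat h_n$ converges locally uniformly for $|\operatorname{Im}p|<\sigma/\kappa$. Its sum is bounded by $Ce^{R|p|}$ for $|\operatorname{Im}p|\le\sigma/(2\kappa)$. The Taylor coefficients at the origin of both $\sum\hat h_n$ and $\sum h_n$ are computed term by term, so this sum is $h_B$.

For $0<\eta<1/R$, Cauchy's formula for the exterior of $\Gamma_n$ gives
$$
\int_0^\infty e^{-p/\eta}\hat h_n(p)\,dp=\frac1{2\pi i}\oint_{\Gamma_n}\frac{h_n(\psi,z)}{\eta^{-1}-z}\,dz=h_n(\psi,1/\eta).
$$
By (4.1) we may sum over $n$ under the integral. Thus $h$ is Borel summable.

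**4.4.** *Uniqueness.* Let $\tilde h$ be another Borel summable function satisfying (i)–(iii). Suppose that the two asymptotic series differ, so that
$$
\tilde h-h=\eta^k\Delta(\psi)+O(\eta^{k+1}),\qquad k\ge1,\quad\Delta\ne0 .
$$
Subtract the two equations (1.3) and take Fourier coefficients, integrating by parts along the flow:
$$
(\omega\cdot\nu)^2[\tilde h-h]_\nu=\eta^{k+2}\big[\nabla^2f(\cdot,\beta_0)\Delta\big]_\nu+O(\eta^{k+3}).
$$
The equations with $\nu\ne0$ show that $\Delta$ is constant, and the normalization gives $\Delta^\alpha=0$. The equation with $\nu=0$ then gives $M\Delta^\beta=0$. So $\Delta=0$, a contradiction.

The two functions therefore have the same asymptotic series, and hence the same Borel transform. They agree for small $\eta>0$ by Definition 1, and on their common disk by (ii). This proves Proposition 2, and with it Proposition 1. ∎

## 5. Concluding remarks

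(1) For analytic $f$, the bound obtained in [CGGG] off the real axis is $C|p|e^{c|p|^2}$. Here it is exponential throughout a strip, as in Nevanlinna's theorem [So].

(2) If $f$ is a trigonometric polynomial in $\alpha$, then (2.1) holds for every $\sigma$. Since $\hat h_n$ and $\kappa$ do not depend on $\sigma$, (4.1) shows that $h_B$ is entire, as was found in [CGGG].

(3) The two hypotheses have a simple geometric meaning. Hyperbolicity puts the poles on the imaginary axis. The exponent $\tau=1$ makes the length of $\Sigma_n$ linear in $n$, so that the factor $e^{-\sigma n}$ prevails in (4.1). We make no claim about Borel summability for $\tau>1$ or for elliptic tori.

## Appendix A1. Comparison with the resummed series

A by-product of the proof in [CGGG] is that the resummations of [GG1] and [GG2] give the same function, whatever choices are made in them. This also follows from the next statement, which assumes no regularity in $\eta$. It is a local convexity argument. For global uniqueness of Lagrangian tori under convexity assumptions, see [FGS].

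**Proposition 3.** *There is $\delta>0$ such that, for $0<\eta<\delta$, every real continuous solution $\tilde h$ of (1.3) with $\sup|\tilde h|<\delta$ equals $h(\cdot,\eta)$.*

The resummed series give real solutions of (1.3) that tend to $0$ uniformly as $\eta\to0^+$. They therefore coincide with $h$ for small $\eta>0$, and are Borel summable. The same holds for any other such family of solutions. Within this class, that answers the question in [CGGG, §5, Remark (5)] about smooth solutions which are not Borel summable.

*Proof.* On functions of $\chi\in\mathbb T^2$, let $D=z\,\omega\cdot\partial_\chi$. Put
$$
\Phi(\chi)=(\chi,\beta_0)+h(\chi,\eta),\qquad W=\partial_\chi\Phi,\qquad K=DW .
$$
By §4.1, $h$ and its $\chi$-derivatives are $O(\eta^2)$, so $K$ and $\partial_\chi K$ are $O(\eta)$. We have
$$
D^2\Phi=-\nabla f(\Phi),\qquad DK=-\nabla^2f(\Phi)W,\qquad W^TK=K^TW .
$$
The last identity follows as for $J$ in Lemma 3. As in (3.3), $\nabla_\beta^2f(\Phi)=-M+DP+O(\eta^2)$, where $P$ and $\partial_\chi P$ are $O(\eta)$.

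The map $\chi\mapsto\chi+a(\chi,\eta)$ is a diffeomorphism close to the identity. So we can write
$$
(\psi,\beta_0)+\tilde h(\psi)=\Phi(\chi)+Ny,\qquad\chi=\psi+\xi,
$$
where $\xi(\psi)$ and $y(\psi)$ are continuous and $O(\delta)$. Dots denote derivatives along the flow $\dot\psi=z\omega$, and $W,K,P$ are evaluated at $\chi$. Both $\tilde h$ and its second derivative along the flow are continuous. By Taylor's formula so is its first derivative, and hence so are $\dot\xi$ and $\dot y$.

Put $m=W\dot\xi+N\dot y$ and $Q=|\dot\xi|^2+|\dot y|^2+|y|^2$. The equation of motion becomes
$$
\dot m=-K\dot\xi-\nabla^2f(\Phi)Ny+O(|y|^2).
$$
Consider $\Pi=W^Tm-K^TNy=\dot\xi+O(\eta\sqrt Q)$. Its derivative is
$$
\dot\Pi=(K^TW-W^TK)\dot\xi-\big(DK+\nabla^2f(\Phi)W\big)^TNy+O(Q)=O(Q).
$$
It follows that $\Lambda=\Pi\cdot\xi+m\cdot Ny+y\cdot Py$ satisfies
$$
\dot\Lambda=|\dot\xi|^2+|\dot y|^2+y\cdot My+O(\delta Q)\ge cQ
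$$
for some $c>0$, if $\delta$ is small. Now $\Lambda$ is a continuous function on $\mathbb T^2$, and the flow preserves the mean. Integrating over unit time and averaging over $\psi$ gives $\langle Q\rangle=0$.

Hence $y=0$, and $\xi$ is constant along dense orbits, so it is constant. Then $\tilde h^\alpha(\psi)=\xi+a(\psi+\xi,\eta)$, and the normalization forces $\xi=0$. ∎
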